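\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Symmetric matrices and the spectral Favard theorem]
{Banded Hessenberg matrices, symmetric matrices on trees and the spectral Favard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral Favard theorem of Branquinho, Foulqui\'e-Moreno and Ma\~nas
attaches positive measures of multiple orthogonality to each bounded banded
Hessenberg matrix with a positive bidiagonal factorization. A short proof of
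this theorem is given, including the localization of the measures in the true
interval of orthogonality. A telescoping sum identifies the Weyl functions of
each truncation with diagonal resolvent entries of real symmetric matrices,
and diagonalizing these matrices produces the measures. The proof uses no total
positivity, no oscillation theory and no solvability criterion for the moment
problem.
\end{abstract}

\maketitle

\section{Introduction}

The classical Favard theorem is a consequence of symmetry. A three-term
recurrence with the right signs can be written with a real symmetric Jacobi
matrix, whose spectral measure is the measure of orthogonality. The recurrence
of multiple orthogonal polynomials is instead given by a Hessenberg matrix $T$
with $p$ subdiagonals, which is not symmetric for $p>1$. Linear functionals of
orthogonality still exist for algebraic reasons \cite{Kaliaguine}. The
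difficulty is to represent them by positive measures.

In \cite[\S 3.3]{BFM}, Branquinho, Foulqui\'e-Moreno and Ma\~nas did this when
$T$ is bounded and factors as $L_1\cdots L_pU$ with positive bidiagonal
matrices. They show that the truncations of $T$ and their Darboux
transformations are oscillatory. They then combine Christoffel--Darboux formulas
with the Gantmacher--Krein theorem on the sign changes of eigenvectors
\cite{GK}. Oscillation theory also underlies the extensions to several
superdiagonals \cite{BFM-mixed} and to unbounded matrices
\cite{BFM-unbounded}, as well as the more direct construction in
\cite[Corollary~4.21]{Manas-BTP}.

A second approach goes through the moments. In \cite{AKV}, Aptekarev, Kaliaguine
and Van Iseghem studied them, and obtained positive measures, for matrices with
two nonzero diagonals. In \cite{PSZ}, P\'etr\'eolle, Sokal and Zhu proved that
the Hankel matrix of the numbers $\big((L_1\cdots L_pU)^n\big)_{0,0}$ is totally
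nonnegative. For the connection with multiple orthogonality see
\cite{Lima,Sokal}, and for a recent version with planar networks see
\cite{Manas-PBF}. Stieltjes' solution of the moment problem then gives measures
on $[0,\infty)$. Locating the zeros of the polynomials, and the measures relative
to them, is a separate step.

Both approaches first control minors of every order and then invoke a theorem
that turns this information into measures. One may ask whether the positivity
can instead be traced to a symmetric matrix, as it can for $p=1$.

In this paper we show that it can. The resolvent of a truncation of $T$ is
expressed through polynomials satisfying $g_{k-1}=g_k-t\beta_kg_{k+p}$ with
$\beta_k\geqslant0$. Summing consecutive instances of this relation gives
\[
 \frac{g_i}{g_j}=1-t\sum_{k=i+1}^{j}\beta_k\,\frac{g_{k+p}}{g_j},
\]
and this is the Schur complement formula for a bordered symmetric matrix. The
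positivity of the factors serves to take the square roots $\sqrt{\beta_k}$. We
need only the following two textbook facts, in which $e_0$ is the first unit
vector.

\begin{teo}[Spectral theorem]\label{teo:spectral}
For a finite real symmetric matrix $J$ there are finitely many real numbers
$\theta_r$ and weights $w_r\geqslant0$ with sum $1$ such that
$e_0^\top J^ne_0=\sum_rw_r\theta_r^n$ for all $n\in\N_0$. In particular, the
rational function $e_0^\top(I-sJ)^{-1}e_0=\sum_rw_r/(1-s\theta_r)$ has only
real poles.
\end{teo}

\begin{teo}[Helly]\label{teo:Helly}\cite[Chapter~II]{Chihara}
A sequence of probability measures on a compact interval has a subsequence that
converges, against every continuous function, to a probability measure on that
interval.
\end{teo}

The ingredients have a history. The algebra of Section~\ref{sec:polynomials} is
standard \cite{Kaliaguine}. The recurrence for the $g_k$ is the Euler--Gauss
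recurrence for branched continued fractions, whose relation with
$L_1\cdots L_pU$ is known from \cite{PSZ}; see also \cite{AKV,Lima}. The
bordering construction comes from graph theory. It goes back to the recursion of
Heilmann and Lieb \cite{HL} and to Godsil's path tree \cite{Godsil}. Its closest
form is the clique tree of Leake and Ryder \cite{LR}, which builds on the work
of Chudnovsky and Seymour \cite{CS}; see also \cite{Bencs} and
Remark~\ref{rem:trees}. Other Jacobi matrices on trees, built from a given system
of measures, were introduced in multiple orthogonality in \cite{ADY}. Our
contribution is to see that the bordering construction applies to $T$ and proves
the Favard theorem. To our knowledge this has not been observed before.

Section~\ref{sec:polynomials} defines the recursion polynomials and evaluates
them at $T$. Section~\ref{sec:spectral} constructs the symmetric matrices and
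proves the Favard theorem, which is Theorem~\ref{teo:Favard}.

\section{Banded Hessenberg matrices and recursion polynomials}
\label{sec:polynomials}

\subsection{Recursion polynomials of types I and II}

Fix $p\geqslant1$. Let $T=(T_{n,m})_{n,m\in\N_0}$ be a real matrix with
\[
 T_{n,n+1}=1,\qquad T_{n+p,n}\neq0,\qquad
 T_{n,m}=0\quad\text{unless } n-p\leqslant m\leqslant n+1 .
\]
We call $T$ bounded if $\|T\|_\infty=\sup_n\sum_m|T_{n,m}|$ is finite. The unit
vectors, of whatever length is needed, are $e_0,e_1,\dots$. Since $T$ is banded,
all matrix products below involve only finite sums.

\begin{defi}[Recursion polynomials]
Let $\nu$ be a real lower unitriangular $p\times p$ matrix. The polynomials $B_n$
of type II and $A^{(1)}_n,\dots,A^{(p)}_n$ of type I are defined by
\begin{equation}\label{eq:recursions}
 xB_n=\sum_mT_{n,m}B_m,\qquad xA^{(a)}_n=\sum_mT_{m,n}A^{(a)}_m,
 \qquad n\in\N_0,
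\end{equation}
where $B_0=1$ and $\big(A^{(a)}_0,\dots,A^{(a)}_{p-1}\big)^\top$ is the $a$-th
column of $\nu$. We write $f_a$ for the $a$-th column of $\nu^{-\top}$, extended
by zeros.
\end{defi}

\begin{pro}[Evaluation at $T$]\label{pro:evaluation}
For $k,l\in\N_0$,
\[
 e_0^\top B_l(T)=e_l^\top,\qquad\qquad \sum_{a=1}^pA^{(a)}_k(T)f_a=e_k .
\]
\end{pro}

\begin{proof}
By \eqref{eq:recursions}, both sides of the first identity solve
$r_lT=\sum_mT_{l,m}r_m$. They agree for $l=0$, and so for all $l$, because
$T_{l,l+1}=1$. Both sides of the second identity solve $Tc_k=\sum_mT_{m,k}c_m$.
They agree for $k<p$ because $\nu^{-\top}\nu^\top=I$, and so for all $k$, because
$T_{k+p,k}\neq0$.
\end{proof}

\subsection{Truncations}

A superscript $[N]$ on a matrix or a vector means that only the indices
$0,\dots,N$ are kept.

\begin{lemma}[Truncation]\label{lem:truncation}
For every column vector $v$ and every polynomial $q$ with $\deg q\leqslant N$,
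\begin{equation}\label{eq:truncation}
 e_0^\top q\big(T^{[N]}\big)v^{[N]}=e_0^\top q(T)v .
\end{equation}
Moreover, $e_0^\top B_{N+1}\big(T^{[N]}\big)=0$.
\end{lemma}

\begin{proof}
The row $e_0^\top T^n$ vanishes beyond the index $n$. Hence
$(e_0^\top T^{n+1})^{[N]}=(e_0^\top T^n)^{[N]}T^{[N]}$ for $n\leqslant N$. By
induction and linearity, $e_0^\top q(T^{[N]})=(e_0^\top q(T))^{[N]}$ whenever
$\deg q\leqslant N+1$. If $\deg q\leqslant N$, the truncation discards only
zeros, which gives \eqref{eq:truncation}. If $q=B_{N+1}$, the right-hand side is
$(e_{N+1}^\top)^{[N]}=0$ by Proposition~\ref{pro:evaluation}.
\end{proof}

\section{Spectral theory}\label{sec:spectral}

\begin{defi}[Positive bidiagonal factorization]\label{def:PBF}
A positive bidiagonal factorization is an identity $T=L_1\cdots L_pU$ in which
the only nonzero entries of the factors are
\[
 (L_a)_{n,n}=U_{n,n+1}=1,\qquad
 (L_a)_{n+1,n}=\alpha_{n(p+1)+a+1},\qquad
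 U_{n,n}=\alpha_{n(p+1)+1},
\]
and $\alpha_k>0$ for all $k\geqslant1$. Given such a factorization, we put
\[
 v_1=e_0,\qquad v_a=L_1\cdots L_{a-1}e_0,\quad a\in\{2,\dots,p\}.
\]
The vector $v_a$ vanishes beyond the index $a-1$, where its entry is a positive
number $d_a$. We let $\mathscr L$ be the upper unitriangular $p\times p$ matrix
whose $a$-th column is $v_a^{[p-1]}/d_a$.
\end{defi}

This is the matrix $\mathscr L$ of \cite{BFM}. From now on, $T$ is bounded and
has a positive bidiagonal factorization. Since the $L_a$ are lower triangular,
\[
 T^{[N]}=L_1^{[N]}\cdots L_p^{[N]}U^{[N]},\qquad
 v_a^{[N]}=L_1^{[N]}\cdots L_{a-1}^{[N]}e_0 .
\]

\subsection{A scalar recurrence for the Weyl functions}

Fix $N\in\N_0$. The truncated factors contain $\alpha_1,\dots,\alpha_M$, where
$M=N(p+1)+1$. Put $\beta_k=\alpha_k$ for $k\leqslant M$ and $\beta_k=0$ for
$k>M$. Define polynomials $g_k(t)$, $k\in\N_0$, by setting $g_k=1$ for
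$k\geqslant M$ and running
\begin{equation}\label{eq:g}
 g_{k-1}=g_k-t\beta_k\,g_{k+p},\qquad k\geqslant1,
\end{equation}
downwards. Note that $g_k(0)=1$ for all $k$.

\begin{lemma}[Weyl functions]\label{lem:Weyl}
There is a row vector $y(t)$ of polynomials such that
\begin{equation}\label{eq:y}
 y\,\big(I-tT^{[N]}\big)=g_0\,e_0^\top
\end{equation}
and $y\,v_a^{[N]}=g_a$ for $a\in\{1,\dots,p\}$. Consequently,
\begin{equation}\label{eq:Weyl}
 e_0^\top\big(I-tT^{[N]}\big)^{-1}v_a^{[N]}=\frac{g_a(t)}{g_0(t)} .
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\{0,\dots,p\}$, let $y_a$ be the row with entries
$t^ng_{n(p+1)+a+1}$, $0\leqslant n\leqslant N$, and let $y=y_0$.

For $a\geqslant1$, the entry of index $n$ of $y_{a-1}L_a^{[N]}$ is
\[
 t^n(g_{k-1}+t\beta_kg_{k+p})=t^ng_k,\qquad k=n(p+1)+a+1 .
\]
This includes $n=N$, where $\beta_k=0$. Thus $y_{a-1}L_a^{[N]}=y_a$, and so
$y\,v_a^{[N]}=y_{a-1}e_0=g_a$.

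The entry of index $n$ of $t\,y_pU^{[N]}$ is given by the same expression with
$k=n(p+1)+1$, except that the term $g_{k-1}=g_0$ is missing when $n=0$. Thus
$t\,yT^{[N]}=t\,y_pU^{[N]}=y-g_0e_0^\top$.
\end{proof}

\subsection{Symmetrization and discrete measures}

The next lemma is the central step.

\begin{lemma}[Symmetrization]\label{lem:symmetric}
For $0\leqslant i<j\leqslant i+p$ there is a finite real symmetric matrix
$J_{i,j}$ such that
\begin{equation}\label{eq:symmetric}
 \frac{g_j(s^2)}{g_i(s^2)}=e_0^\top(I-sJ_{i,j})^{-1}e_0 .
\end{equation}
\end{lemma}

\begin{proof}
We use descending induction on $j$, and write $t=s^2$. If $j\geqslant M+p$, then
$g_i=g_j=1$, and we take the $1\times1$ zero matrix. Otherwise, summing
\eqref{eq:g} over $i<k\leqslant j$ and dividing by $g_j$ gives
\begin{equation}\label{eq:telescope}
 \frac{g_i}{g_j}=1-s^2\sum_{k=i+1}^{j}\beta_k\,\frac{g_{k+p}}{g_j}.
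\end{equation}
Each $k$ in the sum satisfies $j<k+p\leqslant j+p$, so $J_{j,k+p}$ has already
been constructed. Put
\[
 J_{i,j}=\begin{bmatrix}0&h^\top\\ h&K\end{bmatrix},\qquad
 K=\bigoplus_{k=i+1}^{j}J_{j,k+p},\qquad
 h=\bigoplus_{k=i+1}^{j}\sqrt{\beta_k}\,e_0 .
\]
By the induction hypothesis, the right-hand side of \eqref{eq:telescope} equals
$1-s^2h^\top(I-sK)^{-1}h$. This is the Schur complement of $I-sK$ in
$I-sJ_{i,j}$, so its reciprocal is $e_0^\top(I-sJ_{i,j})^{-1}e_0$.
\end{proof}

\begin{pro}[Discrete measures]\label{pro:discrete}
The zeros of $B_{N+1}$ lie in $[0,\|T\|_\infty]$. For each $a\in\{1,\dots,p\}$
there is a probability measure $\mu_a^{[N]}$, concentrated on these zeros, such
that for all polynomials $q$
\begin{equation}\label{eq:discrete}
 \int q\,\dd\mu_a^{[N]}=e_0^\top q\big(T^{[N]}\big)v_a^{[N]} .
\end{equation}
\end{pro}

\begin{proof}
Let $\lambda\neq0$ be a complex zero of $B_{N+1}$. By \eqref{eq:recursions}, the
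vector $u=(1,B_1(\lambda),\dots,B_N(\lambda))^\top$ satisfies
$T^{[N]}u=\lambda u$, so $|\lambda|\leqslant\|T\|_\infty$. Multiplying
\eqref{eq:y} by $u$ at $t=1/\lambda$ gives $g_0(1/\lambda)=0$. On the other hand,
\[
 \frac1{g_0(s^2)}=\prod_{k=1}^M\frac{g_k(s^2)}{g_{k-1}(s^2)}
\]
has only real poles, by Lemma~\ref{lem:symmetric} and
Theorem~\ref{teo:spectral}. Hence $1/\lambda$ is the square of a real number, and
$\lambda>0$.

Next, compare the coefficients of $t^n=s^{2n}$ in \eqref{eq:Weyl} and
\eqref{eq:symmetric}, and apply Theorem~\ref{teo:spectral} to $J_{0,a}$:
\[
 e_0^\top\big(T^{[N]}\big)^nv_a^{[N]}=e_0^\top J_{0,a}^{\,2n}e_0
 =\sum_rw_r\,\theta_r^{2n},\qquad n\in\N_0 .
\]
Thus $\mu_a^{[N]}=\sum_rw_r\,\delta_{\theta_r^2}$ satisfies \eqref{eq:discrete}.
For $q=B_{N+1}^2$ the right-hand side of \eqref{eq:discrete} vanishes by
Lemma~\ref{lem:truncation}. Therefore $\mu_a^{[N]}$ is concentrated on the zeros
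of $B_{N+1}$.
\end{proof}

\subsection{Favard theorem}

Let $\Delta$ be the true interval of orthogonality, the smallest closed interval
that contains the zeros of all the $B_n$. By Proposition~\ref{pro:discrete} it is
well defined, and $\Delta\subseteq[0,\|T\|_\infty]$.

\begin{teo}[Favard spectral representation, \cite{BFM}]\label{teo:Favard}
Suppose that
\begin{enumerate}
 \item $T$ is bounded and has a positive bidiagonal factorization;
 \item $\nu^{-\top}=\mathscr L\mathscr C$, where
 $\mathscr C=(\mathscr C_{b,a})_{b,a=1}^p$ is nonnegative and upper
 unitriangular.
\end{enumerate}
Then there are nondecreasing functions $\psi_1,\dots,\psi_p$ whose
Lebesgue--Stieltjes measures are supported in the compact interval $\Delta$ and
satisfy
\[
 \sum_{a=1}^p\int_\Delta A^{(a)}_k(x)B_l(x)\,\dd\psi_a(x)=\delta_{k,l},
 \qquad k,l\in\N_0 .
\]
\end{teo}

\begin{proof}
By Theorem~\ref{teo:Helly}, a subsequence of $\big(\mu_a^{[N]}\big)_N$ converges
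to a probability measure $\mu_a$ on $\Delta$. By \eqref{eq:discrete} and
\eqref{eq:truncation}, $\int q\,\dd\mu_a^{[N]}=e_0^\top q(T)v_a$ as soon as
$N\geqslant\deg q$. Hence $\int q\,\dd\mu_a=e_0^\top q(T)v_a$ for every
polynomial $q$.

The second hypothesis says that $f_a=\sum_b(\mathscr C_{b,a}/d_b)\,v_b$. Let
$\psi_a$ be the distribution function of the positive measure
$\sum_b(\mathscr C_{b,a}/d_b)\,\mu_b$. Then
\begin{equation}\label{eq:moments}
 \int_\Delta q\,\dd\psi_a=e_0^\top q(T)f_a
\end{equation}
for every polynomial $q$, and Proposition~\ref{pro:evaluation} gives
\[
 \sum_{a=1}^p\int_\Delta B_lA^{(a)}_k\,\dd\psi_a
 =e_0^\top B_l(T)\sum_{a=1}^pA^{(a)}_k(T)f_a=e_l^\top e_k=\delta_{k,l}.\qedhere
\]
\end{proof}

\begin{coro}[Multiple orthogonality]
These measures satisfy the relations of types II and I
\[
 \int_\Delta x^mB_n\,\dd\psi_a=0\quad(n\geqslant mp+a),\qquad
 \sum_{a=1}^p\int_\Delta x^mA^{(a)}_n\,\dd\psi_a=0\quad(m<n).
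\]
\end{coro}

\begin{proof}
By \eqref{eq:moments} and Proposition~\ref{pro:evaluation}, the two expressions
equal $e_n^\top T^mf_a$ and $e_0^\top T^me_n$. They vanish in the stated ranges
because $T^m$ has $mp$ subdiagonals and $m$ superdiagonals, and $f_a$ vanishes
beyond the index $a-1$.
\end{proof}

\begin{rem}
As in \cite{BFM}, the assertion about the supports is an inclusion in $\Delta$.
There the endpoints of $\Delta$ are also described as the limits of the smallest
and the largest zero of $B_{N+1}$. The proof above gives the inclusion for this
description as well, since $\mu_a^{[N]}$ lives between those two zeros.
\end{rem}

\begin{rem}[The trees]\label{rem:trees}
The matrix $J_{i,j}$ is the adjacency matrix of a rooted tree with edge weights
$\sqrt{\beta_k}$. For $p=1$ the tree is a path, and $J_{0,1}$ is the familiar
Jacobi matrix with zero diagonal. For $p=2$ and $N=1$, ignoring edges of weight
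zero, the root of $J_{0,1}$ is joined to one vertex by an edge of weight
$\sqrt{\alpha_1}$. Two paths leave that vertex, with weights
$\sqrt{\alpha_2},\sqrt{\alpha_4}$ and $\sqrt{\alpha_3},\sqrt{\alpha_4}$. For
instance,
$e_0^\top J_{0,1}^4e_0=\alpha_1(\alpha_1+\alpha_2+\alpha_3)=(T^2)_{0,0}$.

In graph-theoretic terms, $g_k$ is the independence polynomial, with vertex
weights $-t\alpha_m$, of the claw-free graph on $\{k+1,\dots,M\}$ that joins
integers at distance at most $p$. Lemma~\ref{lem:symmetric} is a matrix form, for
this graph, of the clique tree construction of \cite{LR}.
\end{rem}

\section*{Conclusions and outlook}

The spectral measures of a bounded Hessenberg matrix with a positive bidiagonal
factorization are nonnegative combinations of limits of spectral measures of the
symmetric matrices $J_{0,a}^2$. In this sense the Favard theorem of \cite{BFM}
has the same origin as the classical one. The theorem does not require the
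simplicity or the interlacing of the zeros of the $B_n$, and we have not reproved
these properties. Two questions remain.
\begin{enumerate}
 \item With several upper factors, as in \cite{BFM-mixed}, the recurrence
 \eqref{eq:g} is no longer available. Is there a similar symmetrization in that
 case?
 \item Can the spectral theory of Jacobi matrices on trees be used to decide,
 from the $\alpha_k$, when the measures $\dd\psi_a$ are absolutely continuous?
\end{enumerate}

\end{document}
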